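\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{{\textbf P}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\NN{\mathfrak{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\Ram{\mathrm{Ram}}

\begin{document}
\title{The Kodaira dimension of the moduli spaces of Nikulin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Nikulin surfaces are to \'etale double covers what ordinary $K3$ surfaces are to curves. This principle was put forward by Farkas and Verra \cite{FV1}. It has led to parametrizations of the Prym moduli space $\cR_g$ in small genus \cite{FV1}, \cite{FV2}, and to the proof of the Prym-Green Conjecture in odd genus \cite{FK}. The parametrizations go together with explicit models for the moduli spaces of Nikulin surfaces themselves. To our knowledge, every such space whose Kodaira dimension has been determined so far is unirational.
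\vskip 3pt

The aim of this paper is to show that unirationality is a phenomenon of small genus. With finitely many exceptions, for which we give explicit bounds, the moduli spaces of polarized Nikulin surfaces are of general type.
\vskip 3pt

A \emph{polarized Nikulin surface of genus $g$} is a triple $(S, e, \OO_S(C))$. Here $S$ is a complex $K3$ surface and $2e=N_1+\cdots+N_8\in \mathrm{Pic}(S)$ is a sum of eight disjoint smooth rational curves. The class $C$ is primitive and nef, with $C^2=2g-2>0$ and $C\cdot N_i=0$. Such surfaces are the minimal resolutions of quotients of $K3$ surfaces by symplectic involutions. If $\NN$ is the lattice spanned by $e$ and the curves $N_i$, the triple is called \emph{standard} when $\ZZ\cdot C\oplus \NN$ is primitive in $\mathrm{Pic}(S)$. Standard triples form an irreducible $11$-dimensional moduli space $\F_g^{\NN}$. It is unirational for $g\leq 7$ by \cite{FV1}, \cite{FV2}, and rational for $g=8$ by a theorem of Verra \cite{V}. Our main result is the following:

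\begin{theorem}\label{main}
The moduli space $\F_g^{\NN}$ is of general type for all $g\geq 51$, for all odd $g\geq 37$ and for $g=31, 46$. Its Kodaira dimension is non-negative for all $g\geq 37$ and for $g=25, 27, 33, 34, 35$.
\end{theorem}

In the opposite direction, the Kodaira dimension stays negative beyond the range of the known projective models:

\begin{theorem}\label{uniruled}
The moduli space $\F_g^{\NN}$ is uniruled for $g\leq 12$.
\end{theorem}

Non-standard triples exist only in odd genus, where they form a second irreducible $11$-dimensional moduli space $\F_g^{\NN, \mathrm{ns}}$. Knutsen, Lelli-Chiesa and Verra \cite{KLV2} proved that it is unirational for $g=7, 9, 11$. Our methods treat the two families simultaneously.

\begin{theorem}\label{nonstandard}
Let $g$ be odd. The moduli space $\F_g^{\NN, \mathrm{ns}}$ is uniruled for $g\leq 27$ and $g=31$. It has non-negative Kodaira dimension for $g=61$ and $g\geq 97$. It is of general type for all $g\geq 129$ other than possibly $g=143$, as well as for $g=93, 97, 101, 105, 109, 115, 117, 121, 125$.
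\end{theorem}

Gritsenko and Hulek \cite{GH2} showed that the moduli spaces of polarized Enriques surfaces fall into finitely many birational classes, and Verra \cite{V} asked what happens for Nikulin surfaces. Here the analogy between the two classes of surfaces breaks down:

\begin{theorem}\label{volume}
There is a constant $c>0$ such that for $g\geq 51$ the canonical class of a smooth projective model of $\F_g^{\NN}$ has volume at least $c\, g^6$. The same holds for $\F_g^{\NN, \mathrm{ns}}$ when $g\geq 145$. In particular, each birational class contains only finitely many moduli spaces of polarized Nikulin surfaces.
\end{theorem}

The \emph{Prym-Nikulin locus} $\cN_g\subset \cR_g$ consists of the Prym curves $[C, e\otimes \OO_C]$ lying on standard Nikulin surfaces. Apart from a few low genera, $\cN_g$ is birational to the tautological $\PP^g$-bundle over $\F_g^{\NN}$, see \cite{KLV1}. Hence Theorem \ref{main} has the following consequence:

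\begin{corollary}
For $g\geq 37$, the base of the maximal rationally connected fibration of $\cN_g$ is $\F_g^{\NN}$. In particular, $\cN_g$ is uniruled but not unirational.
\end{corollary}

These results do not amount to a complete classification. We do not know whether $\F_g^{\NN}$ is uniruled for $13\leq g\leq 24$ and for $g=26, 28, 29, 30, 32, 36$. In eleven further genera we prove only that its Kodaira dimension is non-negative.
\vskip 4pt

To explain the proofs, we recall the corresponding theory for the $19$-dimensional moduli space $\F_g$ of polarized $K3$ surfaces.
\vskip 3pt

\noindent \underline{Results of Gritsenko, Hulek and Sankaran \cite{GHS1}}:
\vskip 2pt

\noindent $(1)$ An orthogonal modular variety of dimension $n\geq 9$ is of general type as soon as it carries a cusp form of weight less than $n$ vanishing on the ramification divisor. Theorem \ref{criterion} gives the precise statement.
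\vskip 2pt

\noindent $(2)$ On $\F_g$, such a form is obtained from each vector of norm $2g-2$ in $E_8$ orthogonal to at least $2$ and at most $12$ roots. As in the earlier papers \cite{BKPS} and \cite{Ko}, one takes a \emph{quasi-pullback} of the Borcherds form $\Phi_{12}$ of weight $12$.
\vskip 2pt

\noindent $(3)$ The moduli space $\F_g$ is of general type for $g\geq 63$.
\vskip 4pt

Quasi-pullbacks of $\Phi_{12}$ have weight at least $12$, so they cannot be used in $(1)$ when $n=11$. This dimension is also below the range of Ma's finiteness theorem \cite{Ma1}. We work instead with the lattice
$$M:=U^{2}\oplus \NN\oplus D_4^{2},$$
which has level $2$. By work of Borcherds and Scheithauer, it carries a modular form $\Phi$ of weight $8$ that vanishes precisely on the mirrors of its reflections. The two summands of rank $8$ play interchangeable roles. For standard surfaces, $\NN$ belongs to the period lattice and the polarization is encoded by a vector $\ell\in D_4^2$. For non-standard surfaces, $D_4^2$ belongs to the period lattice and $\ell\in \NN$. Thus the root system $E_8$ in $(2)$ is replaced by $F_4\times F_4$ and by $B_8$ respectively.

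We prove that the moduli space is of general type whenever $\ell$ can be chosen on exactly one or two mirrors of this root system. The point requiring most care is the vanishing of the quasi-pullback along the whole ramification divisor. In Section 3 we deduce it from Blichfeldt's bound on lattice packings in dimension $8$, applied to two lattices at once. The vectors $\ell$ are constructed in Section 4. In Section 5 we estimate the degree of the ramification divisor and prove the remaining statements.

\section{Nikulin surfaces and their periods}

From now on we multiply the intersection form of a $K3$ surface by $-1$, so that root lattices are positive definite. We denote by $U$ the hyperbolic plane, by $L^{\vee}$ the dual of a lattice $L$, and by $L(a)$ the lattice $L$ with its form multiplied by $a$. The \emph{norm} of a vector $r$ is $r^2$, and $\sigma_r$ is the reflection in $r$. Throughout the paper $d:=g-1$.

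The lattice $\NN$ is generated by orthogonal vectors $N_1, \ldots, N_8$ of norm $2$, together with $e=\frac12\sum N_i$. Its discriminant group consists of the even subsets of $\{1, \ldots, 8\}$ modulo complementation. The orthogonal group of the discriminant form is $O_6^+(\mathbb F_2)\cong \mathfrak S_8$, acting by permutations. The orthogonal complement of $\NN$ in the $K3$ lattice is $\Lambda\cong U^3\oplus \NN$, see \cite{vGS} Section 1. By Nikulin's classification of indefinite $2$-elementary lattices \cite{Ni} Theorem 3.6.2, one also has
$$\Lambda\cong U(2)\oplus U^2\oplus D_4^2.$$
Indeed, both lattices have signature $(11,3)$ and discriminant group $(\ZZ/2)^6$, and all vectors in their duals have integral norm.

The polarization is a primitive vector $h\in \Lambda$ with $h^2=-2d$ and $h\cdot \Lambda=\epsilon\, \ZZ$. Here $\epsilon=1$ in the standard case, while $\epsilon=2$ and $d$ is even in the non-standard case. In order to treat both at once, we set
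$$(A, B):=(\NN,\ D_4^2) \ \mbox{ if } \epsilon=1, \qquad (A, B):=(D_4^2,\ \NN) \ \mbox{ if } \epsilon=2.$$
Then
$$\Lambda=U^2\oplus A\oplus U(\epsilon) \quad \mbox{ and }\quad M=U^2\oplus A\oplus B.$$
The group $O(\Lambda)$ surjects onto the orthogonal group of the discriminant form, which by Witt's theorem acts transitively on the non-zero elements of a given norm. By Eichler's criterion, the $O(\Lambda)$-orbit of $h$ is therefore determined by $d$ and $\epsilon$. We take $h=u-\frac{d}{\epsilon}u'$, where $u, u'$ is the standard isotropic basis of $U(\epsilon)$. Setting $w:=u+\frac{d}{\epsilon}u'$, so that $w^2=2d$, the period lattice is
$$T:=h^{\perp}=U^2\oplus A\oplus \ZZ\cdot w .$$
It has signature $(11,2)$. The image of the orthogonal projection $\Lambda\to T_{\QQ}$ equals
$$T_1:=T+\ZZ\cdot \frac{\epsilon}{2d}\, w.$$
Let $\D$ be one of the two components of $\{[z]\in \PP(T_{\CC}): z^2=0,\ z\cdot \bar z<0\}$ and let $O^+(T)\subset O(T)$ be its stabilizer. The elements of $O^+(T)$ that extend to isometries of $\Lambda$ fixing $h$ form the group
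$$\Gamma:=\bigl\{\gamma\in O^+(T): (\gamma-1)\,T_1\subset T\bigr\}.$$

\begin{proposition}
The variety $X:=\Gamma\backslash \D$ is birational to $\F_g^{\NN}$ if $\epsilon=1$ and to $\F_g^{\NN, \mathrm{ns}}$ if $\epsilon=2$.
\end{proposition}
\begin{proof}
This is a standard consequence of the Torelli theorem and of the surjectivity of the period map. We recall only why $\Gamma$ is the correct group. An isomorphism of triples induces a Hodge isometry of $\Lambda$ fixing $h$. Conversely, such an isometry extends to the $K3$ lattice by means of a permutation of $N_1, \ldots, N_8$, because $\mathfrak S_8$ is the full orthogonal group of the discriminant form. The extension preserves the class $mh-\sum N_i$. For a very general period and $m\gg 0$ this class is ample, so the extension comes from an isomorphism of triples. Finally, the reflection in a vector of norm $-2$ in $U^2$ fixes $h$ and exchanges the two components of the period domain.
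\end{proof}

Ordering the eight curves gives a finite cover of $X$, so our lower bounds on the Kodaira dimension hold for that cover too.

A \emph{modular form} of weight $k$ and character $\chi$ is a holomorphic function $F$ on the cone over $\D$ such that $F(tz)=t^{-k}F(z)$ and $F(\gamma z)=\chi(\gamma)F(z)$ for $t\in \CC^*$ and $\gamma\in \Gamma$. The ramification divisor $\Ram\subset \D$ of the map $\D\to X$ is the union of the hyperplane sections $r^{\perp}$, where $r\in T$ has positive norm and either $\sigma_r$ or $-\sigma_r$ lies in $\Gamma$, see \cite{GHS1} Corollary 2.13. The following criterion is \cite{GHS1} Theorem 1.1 and its proof. It is valid in any dimension $n\geq 9$ and we state it for $n=11$. The hypothesis on unipotent elements rules out the irregular cusps pointed out by Ma \cite{Ma2}.

\begin{theorem}[Gritsenko-Hulek-Sankaran]\label{criterion}
Assume that $-\gamma$ is not unipotent for any $\gamma\in \Gamma$. Let $\Psi\neq 0$ be a cusp form for $\Gamma$ of weight $k$ and character $\det$.
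\begin{enumerate}
\item If $k=11$, then $X$ has non-negative Kodaira dimension.
\item If $k<11$ and $\Psi$ vanishes along $\Ram$, then $X$ is of general type. More precisely, for sufficiently divisible $m$, multiplication by $\Psi^m$ embeds the space of modular forms of weight $m(11-k)$ and trivial character into the space of $m$-canonical forms on a smooth projective model of $X$.
\end{enumerate}
\end{theorem}

The assumption is satisfied whenever $d>8$. Indeed, a unipotent isometry $\upsilon$ of a lattice of signature $(n,2)$ satisfies $(\upsilon-1)^5=0$. If $\upsilon$ belongs to the unipotent radical of the stabilizer of an isotropic line, then even $(\upsilon-1)^3=0$, and only such elements enter the definition of an irregular cusp in \cite{Ma2}. Accordingly, the word \emph{unipotent} in Theorem \ref{criterion} is to be understood in this restricted sense. If $-\upsilon\in \Gamma$, then $\upsilon$ acts as $-1$ on $T_1/T\cong \ZZ/(2d/\epsilon)$. Hence $2d/\epsilon$ divides $8$, and $d\leq 8$.

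\section{A reflective form of weight $8$ and its quasi-pullbacks}

The lattice $M$ has signature $(18,2)$. One has $M^{\vee}/M\cong (\ZZ/2)^{10}$ and all vectors in $M^{\vee}$ have integral norm. In the usual notation, its genus is $II_{18,2}(2_{II}^{+10})$.

\begin{definition}
A \emph{root} of $M$ is a vector $r\in M$ such that either $r^2=2$, or else $r^2=4$ and $r\in 2M^{\vee}$. We call $r$ \emph{short} in the first case and \emph{long} in the second. The hyperplane $r^{\perp}$ is the \emph{mirror} of $r$.
\end{definition}

\begin{theorem}[Borcherds, Scheithauer \cite{Sch}]\label{phi}
There is a holomorphic modular form $\Phi$ of weight $8$ for $O^+(M)$, with some character $\chi$, whose divisor is the sum of the mirrors of all roots of $M$, each with multiplicity one.
\end{theorem}

Let us recall its construction. The function $f(\tau):=\eta(\tau)^{-8}\eta(2\tau)^{-8}=q^{-1}+8+\cdots$ has weight $-8$ for $\Gamma_0(2)$. Inducing it to the Weil representation of $M$, one obtains
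$$f(\tau)\, \mathfrak e_0+\frac12\sum_{\mu\in M^{\vee}/M}\Bigl(f\bigl(\tfrac{\tau}{2}\bigr)+(-1)^{\mu^2}f\bigl(\tfrac{\tau+1}{2}\bigr)\Bigr)\mathfrak e_{\mu}.$$
The polar part is $q^{-1}\mathfrak e_0+q^{-1/2}\sum_{\mu^2\ \mathrm{odd}}\mathfrak e_{\mu}$ and the constant term of the $\mathfrak e_0$-component equals $16$. The form $\Phi$ is the associated Borcherds product \cite{Bo} Theorem 13.3.

\begin{lemma}\label{character}
The character of $\Phi$ is $\det$.
\end{lemma}
\begin{proof}
Since $\Phi$ has a simple zero along each mirror, $\chi(\sigma_r)=-1$ for all roots $r$. The lattice $M$ contains $U^2$, and its form has rank $10$ modulo $2$ and rank $20$ modulo $3$. For an even lattice containing $U^2$ for which these ranks are at least $6$ and $5$, the subgroup of $O^+$ acting trivially on the discriminant group has $\det$ as its only non-trivial character, see \cite{GHS2} Theorem 1.7. Reflections in short roots lie in this subgroup, so $\chi\cdot \det$ is trivial on it.

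Thus $\chi\cdot \det$ factors through the image of $O^+(M)$ in $O(M^{\vee}/M)=O^+_{10}(\mathbb F_2)$. The latter group is generated by the transvections in classes of odd norm. Adding a vector from $U$, we can represent such a class by $y\in M^{\vee}$ with $y^2=1$. The transvection is then induced by the reflection in the long root $2y$, on which $\chi\cdot\det$ is trivial.
\end{proof}

\begin{definition}
A vector $\ell\in B$ is \emph{admissible} if $\ell^2=2d$ and $\ell\cdot B\subset \epsilon\, \ZZ$. We denote by $K\subset B$ the rank $7$ lattice orthogonal to $\ell$, and by $\rho(\ell)$ the number of pairs $\pm r$ of roots of $M$ contained in $K$.
\end{definition}

We fix an admissible vector $\ell$, which need not be primitive. We embed $T$ in $M$ by the identity on $U^2\oplus A$ and by $w\mapsto \ell$, so that $M_{\QQ}=T_{\QQ}\oplus K_{\QQ}$. Admissibility gives
\begin{equation}\label{projection}
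\mathrm{pr}_T(M)\subset T_1=\mathrm{pr}_T(\Lambda),
\end{equation}
where $\mathrm{pr}_T$ denotes the orthogonal projection to $T_{\QQ}$. If $\pm r_1, \ldots, \pm r_{\rho}$ are the roots in $K$, the quasi-pullback of $\Phi$ is the following function on the cone over $\D$:
$$\Psi_{\ell}:=\frac{\Phi(Z)}{(Z\cdot r_1)\cdots (Z\cdot r_{\rho})}\Big|_{Z\in T_{\CC}}.$$
The next statement is the analogue of the results on $\Phi_{12}$ in \cite{BKPS} and \cite{GHS1}, see also \cite{GHS3} Section 8.

\begin{proposition}\label{quasi}
The function $\Psi_{\ell}$ is a non-zero modular form for $\Gamma$ of weight $8+\rho(\ell)$ and character $\det$. It vanishes on $s^{\perp}\cap \D$ for every root $s\in M\setminus K$. If $\rho(\ell)>0$, it is a cusp form.
\end{proposition}
\begin{proof}
By Theorem \ref{phi}, the quotient defining $\Psi_{\ell}$ is holomorphic and vanishes precisely on the mirrors of the roots outside $K$. None of these mirrors contains $\D$, so $\Psi_{\ell}\neq 0$. For $\gamma\in \Gamma$, we set $\tilde\gamma:=\gamma\oplus \mathrm{Id}_K$. By (\ref{projection}) one has $(\tilde\gamma-1)M\subset T\subset M$, hence $\tilde\gamma\in O^+(M)$. Since $\tilde \gamma$ fixes each $r_i$, the transformation law follows from Lemma \ref{character}.

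We now fix a non-zero isotropic vector $c\in T$. We choose an isotropic $c'\in T_{\QQ}$ with $c\cdot c'=1$, and let $W\subset T_{\QQ}$ be the orthogonal complement of $\langle c, c'\rangle$. In the tube domain coordinates
$$Z=c'+z+\zeta-\tfrac12(z^2+\zeta^2)\,c, \qquad z\in W_{\CC},\ \zeta\in K_{\CC},$$
there is a Fourier expansion
$$\Phi(Z)=\sum_{\nu\in W,\ \kappa\in K_{\QQ}} a(\nu, \kappa)\exp\bigl(2\pi i(\nu\cdot z+\kappa\cdot \zeta)\bigr).$$
By the Koecher principle, $a(\nu,\kappa)\neq 0$ implies $\nu^2+\kappa^2\leq 0$. Taking the terms of degree $\rho=\rho(\ell)$ in $\zeta$, we find
$$\Psi_{\ell}(z)\prod_{j=1}^{\rho}(\zeta\cdot r_j)=\frac{(2\pi i)^{\rho}}{\rho!}\sum_{\nu, \kappa} a(\nu, \kappa)\,(\kappa\cdot \zeta)^{\rho}\exp(2\pi i\, \nu\cdot z).$$
If $\rho>0$, only terms with $\kappa\neq 0$ contribute, and for these $\nu^2<0$. Thus at every zero-dimensional cusp the expansion of $\Psi_{\ell}$ is supported in the open cone, that is, $\Psi_{\ell}$ is a cusp form.
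\end{proof}

\section{The ramification divisor and Blichfeldt's bound}

We begin with an elementary fact about lattices of rank $8$.

\begin{lemma}\label{blichfeldt}
Let $G$ be an even positive definite lattice of rank $8$ whose vectors of norm $2$ span a space of dimension $j$. Then $\det(G)\geq 2^{8-j}$.
\end{lemma}
\begin{proof}
We double the quadratic form on the span of the vectors of norm $2$ and leave it unchanged on the orthogonal complement. The new form has determinant $2^j\det(G)$, and its minimum on $G\setminus\{0\}$ is at least $4$. By Blichfeldt \cite{Bl}, every positive definite lattice of rank $8$ satisfies $\min\leq 2\det^{1/8}$. Hence $2^j\det(G)\geq 2^8$.
\end{proof}

\begin{proposition}\label{vanishing}
If $\ell$ is admissible and $\rho(\ell)\leq 3$, then $\Psi_{\ell}$ vanishes along $\Ram$.
\end{proposition}
\begin{proof}
Let $r\in T$ be a primitive vector of positive norm such that $r^{\perp}\subset \Ram$. By Proposition \ref{quasi}, it suffices to find a root of $M$ whose projection to $T_{\QQ}$ is a non-zero multiple of $r$.
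\vskip 3pt

\noindent {\bf (i)} $\sigma_r\in \Gamma$. Then the reflection in $r$ preserves $\Lambda$, that is, $2r/r^2\in \Lambda^{\vee}\subset \frac12\Lambda$. So either $r^2=2$, or $r^2=4$ and $r\cdot \Lambda\subset 2\ZZ$. In the second case $r\cdot M\subset r\cdot T_1\subset 2\ZZ$ by (\ref{projection}). In both cases $r$ itself is a root of $M$.
\vskip 3pt

\noindent {\bf (ii)} $-\sigma_r\in \Gamma$. Let $V\subset T_{\QQ}$ be the hyperplane orthogonal to $r$. Its orthogonal complements in $\Lambda$ and in $M$ are
$$P:=\Lambda\cap (\QQ\, h\oplus \QQ\, r) \quad \mbox{ and } \quad F:=M\cap (K_{\QQ}\oplus \QQ\, r).$$
The lattice $F$ is even, positive definite and of rank $8$. We claim that it contains at least four pairs of roots of $M$. Since $\rho(\ell)\leq 3$, one of them then lies outside $K$, which will finish the proof.

The extension of $-\sigma_r$ to $\Lambda$ is an involution with invariant lattice $P$. Therefore $\mathrm{pr}_P(\Lambda)\subset \frac12 P$. As $P$ has rank $2$, it follows that
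$$[\mathrm{pr}_V(\Lambda):\Lambda\cap V]=[\mathrm{pr}_P(\Lambda):P]\leq 4.$$
By (\ref{projection}) we have $\mathrm{pr}_V(M)\subset \mathrm{pr}_V(\Lambda)$, whereas $M\cap V\supset T\cap V=\Lambda\cap V$. Consequently
$$i:=[\mathrm{pr}_F(M):F]=[\mathrm{pr}_V(M):M\cap V]\leq 4.$$
The dual of $\mathrm{pr}_F(M)$ is the lattice $F':=M^{\vee}\cap F_{\QQ}$, so that $\det(F')=i^2/\det(F)$. Vectors in $M^{\vee}$ have integral norm, hence $F'(2)$ is even. Moreover
$$\det(F)\cdot \det\bigl(F'(2)\bigr)=2^8\, i^2\leq 2^{12}.$$
Let $j$ and $j'$ be the dimensions spanned by the vectors of norm $2$ in $F$ and in $F'(2)$ respectively. By Lemma \ref{blichfeldt} the left hand side is at least $2^{16-j-j'}$, thus $j+j'\geq 4$. A vector of norm $2$ in $F$ is a short root. A vector of norm $2$ in $F'(2)$ is a vector $y\in M^{\vee}$ with $y^2=1$, and then $2y\in F$ is a long root. This proves the claim.
\end{proof}

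Theorem \ref{criterion}, together with Propositions \ref{quasi} and \ref{vanishing}, reduces our problem to arithmetic:

\begin{corollary}\label{reduction}
Suppose that $d>8$ and let $\ell\in B$ be admissible. If $\rho(\ell)\in\{1, 2\}$, then $X$ is of general type. If $\rho(\ell)=3$, then $X$ has non-negative Kodaira dimension.
\end{corollary}

\section{Vectors lying on few mirrors}

\subsection{Standard Nikulin surfaces and $F_4\times F_4$}
Here $B=D_4^2$, where $D_4$ consists of the vectors in $\ZZ^4$ with even coordinate sum. Every vector of norm $2d$ is admissible. The sum of two norm $2$ vectors from different summands does not lie in $2B^{\vee}$. Hence the roots of $M$ in $B$ are the vectors of norm $2$ or $4$ lying in one of the two summands. On each summand their mirrors are the $24$ hyperplanes
$$x_i=\pm x_j, \qquad x_i=0, \qquad x_1\pm x_2\pm x_3\pm x_4=0.$$
For $\ell=(x, x')$, the number $\rho(\ell)$ is the number of these mirrors containing $x$ plus the number containing $x'$.

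We call a positive integer $m$ \emph{good} if $m$ or $2m$ can be written as
\begin{equation}\label{squares}
a^2+b^2+c^2, \quad \mbox{ with } a>b>c>0 \ \mbox{ and } \ a\neq b+c.
\end{equation}
If $m$ is good, then $D_4$ contains a vector of norm $2m$ lying on exactly one mirror. One takes $(a+b, a-b, c, c)$ in the first case and $(a, b, c, 0)$ in the second.

\begin{lemma}\label{good} The following statements hold:
\begin{enumerate}
\item Every positive integer $m\equiv 23 \bmod 24$ or $m\equiv 46 \bmod 48$ is good.
\item The integers $15$, $30$ and all odd $m$ with $21\leq m\leq 67$ and $m\neq 39, 51, 57$ are good.
\item For $m=39, 51, 57$, there is a vector of norm $2m$ in $D_4$ lying on no mirror.
\item For $m=9, 11, 18, 22$, there is a vector of norm $2m$ in $D_4$ lying on exactly two mirrors.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) it suffices to write each $n\equiv 46 \bmod 48$ in the form (\ref{squares}). By Legendre's theorem, $n=a^2+b^2+c^2$ with $a\geq b\geq c\geq 0$. Since $n\equiv 14 \bmod 16$, the three squares are congruent to $1, 4, 9$ modulo $16$ in some order. In particular, they are distinct and non-zero. If $a=b+c$, then $n/2=b^2+bc+c^2$, which is impossible because $n/2\equiv 2 \bmod 3$.

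For (2) we list triples $(a,b,c)$. Those representing $m$ are
$$\begin{array}{llll}
21: (4,2,1) & 29: (4,3,2) & 30: (5,2,1) & 35: (5,3,1)\\
41: (6,2,1) & 45: (5,4,2) & 49: (6,3,2) & 53: (6,4,1)\\
59: (7,3,1) & 61: (6,4,3) & 65: (6,5,2), &
\end{array}$$
and those representing $2m$ are
$$\begin{array}{llll}
15: (5,2,1) & 23: (6,3,1) & 25: (5,4,3) & 27: (7,2,1)\\
31: (7,3,2) & 33: (7,4,1) & 37: (8,3,1) & 43: (9,2,1)\\
47: (9,3,2) & 55: (10,3,1) & 63: (11,2,1) & 67: (11,3,2).
\end{array}$$
In (3) we take the vectors $(8,3,2,1)$, $(9,4,2,1)$ and $(10,3,2,1)$. In (4) we take $(4,1,1,0)$, $(4,2,1,1)$, $(5,3,1,1)$ and $(6,2,2,0)$.
\end{proof}

\noindent \emph{Proof of Theorem \ref{main}.} Let $I$ be the set of odd integers between $21$ and $67$. Suppose $d=m+m'$, where $m'$ is good and $m$ is good or belongs to $I$. By Lemma \ref{good} there is an admissible vector with $\rho(\ell)\in\{1,2\}$, so $\F_{d+1}^{\NN}$ is of general type by Corollary \ref{reduction}.

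Every even $d\geq 44$ has this form, with $m\in I$, $m\leq 43$ and $m'\equiv 23 \bmod 24$. So does every odd $d\geq 69$, with $m\in I$ and $m'\equiv 46 \bmod 48$. Taking $m'=15$ we obtain the even values $36\leq d\leq 42$, and taking $m'=30$ the odd values $51\leq d\leq 67$. Finally, $30=15+15$ and $45=15+30$. This proves the first assertion.

For the second, part (4) of Lemma \ref{good} provides vectors with $\rho(\ell)=3$ for the following values of $d$:
$$\begin{array}{llll}
24=9+15 & 26=11+15 & 32=9+23 & 33=18+15\\
34=9+25 & 37=22+15 & 39=9+30 & 41=11+30\\
43=18+25 & 47=18+29 & 49=18+31. &
\end{array}$$
These are all the genera $g=d+1$ in the statement that are not covered by the first assertion. \hfill $\Box$

\subsection{Non-standard Nikulin surfaces and $B_8$}
Here $B=\NN$ and $d$ is even. The roots of $M$ in $\NN$ are the vectors $\pm N_i$ and $\pm N_i\pm N_j$. If $x_1, \ldots, x_8$ are non-negative integers with $\sum x_i^2=d$, then $\ell:=\sum x_iN_i$ is admissible, for $\ell\cdot e=\sum x_i$ is even. Furthermore
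\begin{equation}\label{count}
\rho(\ell)=\#\{i: x_i=0\}+\#\{i<j: x_i=x_j\}.
\end{equation}

\begin{lemma}\label{large}
For each even $d\geq 156$ there is an admissible vector with $\rho(\ell)\in\{1,2\}$.
\end{lemma}
\begin{proof}
The table below lists, for each $91\leq n\leq 118$, seven digits $x_1\ldots x_7$ not exceeding $7$. Their squares add up to $n$, and the count (\ref{count}) for them equals $1$ or $2$.
$$\begin{array}{rrrr}
91: 0123456 & 92: 1123456 & 93: 1122357 & 94: 0223456\\
95: 1223456 & 96: 1123447 & 97: 0123357 & 98: 1123357\\
99: 0233456 & 100: 1233456 & 101: 1123556 & 102: 0123466\\
103: 1123466 & 104: 0123457 & 105: 1123457 & 106: 1223466\\
107: 1234456 & 108: 1223457 & 109: 1233556 & 110: 2234456\\
111: 0123566 & 112: 1123566 & 113: 1233457 & 114: 1123557\\
115: 0123467 & 116: 1234556 & 117: 1223557 & 118: 1234466
\end{array}$$
Appending $x_8\in\{8, \ldots, 15\}$, we obtain all even $d$ with $156\leq d\leq 342$.

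Assume now that $d>342$. The numbers $s$ in the next table represent all even residues modulo $16$. Each is the sum of the squares of the elements of the sets listed next to it.
$$\begin{array}{rlcrl}
114: & \{3,4,5,8\} &\quad & 336: & \{2,6,10,14\}\\
120: & \{2,4,6,8\} & & 142: & \{3,4,6,9\},\ \{2,5,7,8\}\\
156: & \{2,4,6,10\} & & 150: & \{1,2,8,9\},\ \{3,4,5,10\}\\
228: & \{2,4,8,12\} & & 170: & \{2,6,7,9\},\ \{1,3,4,12\}
\end{array}$$
We choose $s$ such that $d-s\equiv 14 \bmod 16$. As before, $d-s=a^2+b^2+c^2$ with $a,b,c>0$ and with the three squares congruent to $1, 4, 9$ modulo $16$.

One of the sets $J$ attached to $s$ meets $\{a,b,c\}$ in at most one element. Indeed, when a single set is listed, its elements not divisible by $4$ all have the same square modulo $16$. When two sets are listed, they are disjoint. The eight integers $0, a, b, c$ and the elements of $J$ give the required vector.
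\end{proof}

\noindent \emph{Proof of the lower bounds in Theorem \ref{nonstandard}.} We apply Corollary \ref{reduction} to the vectors of Lemma \ref{large} and to the following ones, listed in the form $d: x_1\ldots x_8$. One has $\rho(\ell)\in\{1,2\}$ for
$$\begin{array}{rrrr}
92: 01123456 & 96: 11223456 & 100: 01233456 & 104: 12233456\\
108: 11234456 & 114: 11233457 & 116: 01234556 & 120: 12234556\\
124: 12234457 & 128: 11234566 & 130: 11234557 & 132: 12344556\\
134: 11233567 & 136: 12334566 & 138: 12334557 & 140: 01234567\\
144: 12234567 & 146: 01234468 & 148: 11244567 & 150: 11235567\\
152: 12345566 & 154: 11234577 & &
\end{array}$$
and $\rho(\ell)=3$ for
$$\begin{array}{rrrr}
60: 01122345 & 98: 01123357 & 102: 11223357 & 106: 01223466\\
110: 11233556 & 112: 01123566 & 118: 01234466 & 122: 01233557\\
126: 12233557 & 142: 11223577 & &
\end{array}$$
This accounts for all the genera $g=d+1$ in question. \hfill $\Box$

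\section{Degrees of Heegner divisors and Nikulin surfaces of small genus}

Let $\lambda$ be the ample $\QQ$-line bundle of modular forms of weight one on the Baily-Borel compactification of $X$. The boundary has dimension one. A general complete intersection curve $\Xi$, cut out by a large multiple of $\lambda$, therefore lies in the smooth locus of $X$. A $\Gamma$-invariant divisor $Z$ on $\D$ is the pull-back of a $\QQ$-divisor $Z_X$ on $X$, and we set
$$\deg(Z):=\frac{Z_X\cdot \Xi}{\lambda\cdot \Xi}=\frac{Z_X\cdot\lambda^{10}}{\lambda^{11}}.$$
This number does not change when $\Gamma$ is replaced by a subgroup of finite index. The divisor of a modular form has degree equal to its weight.

By the Hurwitz formula, $K_X\equiv 11\lambda-\Ram_X$. The theorem of Miyaoka and Mori \cite{MM} then shows that
\begin{equation}\label{mm}
X \mbox{ is uniruled whenever } \deg(\Ram)>11.
\end{equation}
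This way of proving uniruledness goes back to Gritsenko and Hulek \cite{GH1}, and it has been combined with Eisenstein series in \cite{BBFW}.

Let $L$ be an even lattice of signature $(n,2)$ containing $U^2$, where $n\geq 3$. For $\mu\in L^{\vee}/L$ and a positive $m\in \frac12\mu^2+\ZZ$, the \emph{Heegner divisor} $Z(\mu, m)$ is the sum of the divisors $y^{\perp}$ over all $y\in \mu+L$ with $y^2=2m$. Up to sign, its degree is a coefficient of the Eisenstein series of weight $\frac n2+1$ attached to $L$, see \cite{Ku}. Together with the expansion of this series given in \cite{BK}, the statement reads
\begin{equation}\label{kudla}
\deg Z(\mu, m)=\frac{(2\pi)^{\frac n2+1}\, m^{\frac n2}}{\Gamma(\frac n2+1)\sqrt{|\det L|}}\ \prod_p\delta_p(\mu, m),
\end{equation}
where the local densities are defined by
$$\delta_p(\mu, m):=\lim_{j\to\infty}p^{-j(n+1)}\,\#\bigl\{y\in L/p^jL: \tfrac12(\mu+y)^2-m\equiv 0 \bmod p^j\bigr\}.$$
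We shall use the classical fact that the density with which $U^a$ represents $c\in \ZZ_p$ equals
\begin{equation}\label{split}
(1-p^{-a})\sum_{i=0}^{v_p(c)}p^{-i(a-1)}.
\end{equation}

\begin{lemma}\label{densities}
For $L=T$ the following statements hold:
\begin{enumerate}
\item The product $\prod_p\delta_p(\mu, m)$ is bounded above independently of $d$, $\mu$ and $m$.
\item One has $\prod_{p>2}\delta_p(\mu, m)\geq 960/\pi^6$ and $\delta_2(\mu, m)\geq 1-2^{-2-\epsilon}$.
\item If $\epsilon=1$ and $d$ is odd, then $\delta_2(0,1)\geq 63/64$.
\item If $\mu$ has a non-zero component in $A^{\vee}/A$, then $\delta_2(\mu, m)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lattice $U^2\oplus A$ is isomorphic to $U^6$ over $\ZZ_p$ for odd $p$, and to $U^{2+\epsilon}\oplus U(2)^{4-\epsilon}$ over $\ZZ_2$. Thus $\delta_p$ is an average of the numbers (\ref{split}) over the remaining coordinates, with $a=6$ for odd $p$ and $a=2+\epsilon$ for $p=2$. These numbers lie between $1-p^{-a}$ and $(1-p^{1-a})^{-1}$. Since $\prod_{p>2}(1-p^{-6})=960/\pi^6$, this proves (1) and (2). In (3), the number $c$ is even for half of the values of the $w$-coordinate, hence $\delta_2\geq \frac12\bigl(\frac78+\frac{35}{32}\bigr)=\frac{63}{64}$.

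For (4), we choose $t\in 2A^{\vee}\subset A$ such that $\mu\cdot t$ is odd. Then $\frac12t^2$ is even and $t\cdot T\subset 2\ZZ$. Translation by $t$ changes the parity of $\frac12(\mu+y)^2-m$, so exactly half of the classes modulo $2$ are solutions. The derivative in the direction $t$ is odd everywhere, and Hensel's lemma gives $\delta_2=1$.
\end{proof}

\begin{remark}
One can test the normalization in (\ref{kudla}) on the lattice $M$, which has $496$ classes of odd norm. The sum of all mirrors has degree
$$\frac12\cdot\frac{(2\pi)^{10}}{9!\cdot 32}\cdot\frac{1024}{1023\,\zeta(10)}\Bigl(\frac{31}{32}+\frac{496}{512}\Bigr)=8,$$
which is the weight of $\Phi$.
\end{remark}

\noindent \emph{Proof of Theorem \ref{uniruled} and of the first assertion of Theorem \ref{nonstandard}.}
The reflection in a vector of norm $2$ in $T$ belongs to $\Gamma$. So does the reflection in a vector of norm $1$ in
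$$T_1^{\vee}=\Lambda^{\vee}\cap T_{\QQ}=U^2\oplus A^{\vee}\oplus \ZZ\cdot\frac{w}{\epsilon}.$$
Each of the resulting mirrors comes from exactly two such vectors. Hence
$$2\,\Ram\geq Z(0,1)+\sum_{\mu}Z\bigl(\mu, \tfrac12\bigr),$$
where $\mu$ runs through the classes of odd norm in $T_1^{\vee}/T$. We apply (\ref{kudla}) and Lemma \ref{densities}, noting that
$$\frac{(2\pi)^{13/2}}{2\,\Gamma(13/2)}\cdot\frac{960}{\pi^6}>267 \quad \mbox{ and } \quad 2^{-11/2}>0.022.$$

If $\epsilon=1$, then $|\det T|=128d$ and there are $28$ classes of odd norm, namely those of the vectors $\frac12(N_i+N_j)$. We obtain
$$\deg(\Ram)>\frac{267}{\sqrt{128d}}\bigl(\delta_2(0,1)+0.616\bigr)>
\begin{cases} 35/\sqrt d & \mbox{ for } d \mbox{ even,}\\ 37/\sqrt d & \mbox{ for } d \mbox{ odd.}\end{cases}$$
This exceeds $11$ for all $d\leq 11$, and Theorem \ref{uniruled} follows from (\ref{mm}).

If $\epsilon=2$, then $|\det T|=32d$. The group $A^{\vee}/A$ has $6$ classes of odd norm and $10$ of even norm, while $(w/2)^2=d/2$. For $d\equiv 0 \bmod 4$ there are thus $12$ classes $\mu$, all with $\delta_2=1$. For $d\equiv 2 \bmod 4$ there are $15$ classes with $\delta_2=1$, together with the class of $w/2$, for which $\delta_2\geq \frac{15}{16}$. Since $\delta_2(0,1)\geq \frac{15}{16}$, we obtain
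$$\deg(\Ram)>
\begin{cases} 56/\sqrt d & \mbox{ for } d\equiv 0 \bmod 4,\\ 60.5/\sqrt d & \mbox{ for } d\equiv 2 \bmod 4.\end{cases}$$
This exceeds $11$ for all even $d\leq 26$ and for $d=30$. \hfill $\Box$
\vskip 5pt

\noindent \emph{Proof of Theorem \ref{volume}.} In the stated range, Section 4 provides a cusp form $\Psi_{\ell}$ of weight at most $10$ vanishing along $\Ram$. By Theorem \ref{criterion}, the canonical class of a smooth projective model of $X$ has volume at least $\lambda^{11}$.

To estimate $\lambda^{11}$, let $Z$ be the reduced divisor given by the $\Gamma$-orbit of $w^{\perp}$. Its image in $X$ is birational to a finite cover of the modular variety of $O^+(U^2\oplus A)$, and it appears in $Z_X$ with coefficient at least $\frac12$. Since the lattice $U^2\oplus A$ does not depend on $d$, the number $Z_X\cdot\lambda^{10}$ is bounded below by a positive constant.

On the other hand, $\Gamma$ fixes the class of $\frac{\epsilon}{2d}w$ in $T^{\vee}/T$, and the $2$-torsion of this group has order at most $2^7$. Therefore $Z$ is contained in the sum of at most $2^7$ Heegner divisors $Z(\mu, \frac{1}{4d})$. By (\ref{kudla}) and Lemma \ref{densities}, each of them has degree $O(d^{-6})$. We conclude that $\lambda^{11}=(Z_X\cdot \lambda^{10})/\deg(Z)$ is at least a positive constant times $d^6$. The last assertion follows because the volume of the canonical class is a birational invariant. \hfill $\Box$

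\end{document}
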